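\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\lr}{\mathrm{lr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
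\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A Short Proof of the Representability of Intertwining Operators for Weak Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Yang showed that, for a weak module $W$ over a vertex operator
algebra $V$, the values of all logarithmic intertwining operators with
target $W$ span a weak $V\otimes V$-module $\cR(W)$ with
\[
\cI\binom{W}{-\;-}\cong\Hom_{V\otimes V}\bigl(-\otimes-,\;\cR(W)\bigr).
\]
We give a short proof of this theorem, in the same generality and directly
from the definitions. A descending induction, using two coefficients of the
Jacobi identity at each step, shows that the kernel of a sum of intertwining
operators is a submodule. Hence $\cR(W)$ is a quotient module, and the same
fact gives its universal property. We also include short proofs of the
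Yoneda-type lemmas and the coend formula that Gao and Yang obtain as
applications.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a vertex operator algebra $V$ and a weak $V$-module $W$. The logarithmic
intertwining operators with target $W$ form a bifunctor
$\cI^W(M,N)=\cI\binom{W}{M\;N}$ of the weak $V$-modules $M$ and $N$. To
represent it, Gao and Yang \cite{GY26} introduced the space
\[
\cR(W)=\Span_{\CC}\Bigl\{\Y(a,y)b\;\Big|\;M,N\in\mathfrak M^w_V,\
a\in M,\ b\in N,\ \Y\in\cI^W(M,N)\Bigr\}\subset W[\log y]\{y\}.
\]
The purpose of this paper is to simplify the proof of their main theorem.

\begin{mainthm}[{\cite[Theorem 1]{GY26}}]\label{thm:main}
For every vertex operator algebra $V$ and every weak $V$-module $W$, the rule
\begin{equation}\label{eq:action}
Y_{\cR(W)}(u\otimes v,x)\,\Y(a,y)b=\Y\bigl(Y_M(u,x)a,y\bigr)Y_N(v,x)b
\end{equation}
is well defined and makes $\cR(W)$ a weak $V\otimes V$-module. The maps
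\[
\psi^W_{M,N}\colon\cI^W(M,N)\longrightarrow
\Hom_{V\otimes V}\bigl(M\otimes N,\cR(W)\bigr),\qquad
\Y\longmapsto\bigl(a\otimes b\mapsto\Y(a,y)b\bigr),
\]
are linear isomorphisms, natural in the weak $V$-modules $M$ and $N$.
\end{mainthm}

For ordinary modules, a representing object was first found by Li
\cite{Li02}. His regular representation consists of linear functionals with
a rationality property, and it is linked to intertwining operators through
$P(z)$-intertwining maps. Gui and Zhang \cite{GZ23} construct dual fusion
products by propagating partial conformal blocks; for $C_2$-cofinite $V$
these include Li's modules. To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} for arbitrary weak modules is the one in
\cite[Section 3]{GY26}.

That proof builds the two actions of $V$ separately. One is shown to be well
defined by weak commutativity and the other by weak associativity, in each
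case after cancelling a power of a binomial by a suitably expanded inverse.
The module axioms are then checked for each action, the two actions are
combined, and a further Jacobi identity is checked to obtain the surjectivity
of $\psi^W_{M,N}$.

Our proof rests on one statement, Lemma~\ref{lem:kernel}:
\begin{center}
\emph{a linear map satisfying the Jacobi identity has a submodule as its kernel.}
\end{center}
Indeed, suppose that the map kills a vector, and also kills its images under
all modes of $u\in V$ of index greater than $n$. Then two coefficients of the
Jacobi identity have only one term each, and they give the same conclusion
for the index $n$. We apply this statement twice. The first application
exhibits $\cR(W)$ as a quotient of a direct sum of modules $M\otimes N$, so
there are no module axioms to check. The second shows that every intertwining
operator is a homomorphism into this quotient. Weak commutativity, weak
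associativity and the cancellation of binomials are not needed.

The principle that vanishing of $\Y(a,y)b$ spreads to the submodules
generated by $a$ and $b$ is classical; see \cite[Proposition 11.9]{DL93} for
irreducible modules. For sums of intertwining operators it is the
well-definedness assertion of \cite[Proposition 3.1]{GY26}. Our choice of
coefficients amounts to choosing a rational function with prescribed orders
at two points, a familiar device for conformal blocks. What we contribute is
the inductive proof of the principle, for both actions at once, and the
reduction of all of Theorem~\ref{thm:main} to it.

\begin{center}
$*\qquad*\qquad*$
\end{center}

We also prove the other three theorems stated in the introduction of
\cite{GY26}. For a weak $V\otimes V$-module $X$, put
$\cH_X=\Hom_{V\otimes V}(-\otimes-,X)$.

\begin{mainthm}[{\cite[Theorem 2]{GY26}}]\label{thm:yoneda}
For weak $V\otimes V$-modules $X$ and $Z$, the map
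\[
\Hom_{V\otimes V}(X,Z)\longrightarrow\Nat(\cH_X,\cH_Z),\qquad
\beta\longmapsto\beta\circ-,
\]
is a linear isomorphism. When $X$ is locally restricted, this remains true if
both bifunctors are considered only on pairs of restricted $V$-modules.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 3]{GY26}}]\label{thm:intertwiner-yoneda}
For weak $V$-modules $W_1$ and $W_2$,
\[
\Nat\bigl(\cI^{W_1},\cI^{W_2}\bigr)\cong
\Hom_{V\otimes V}\bigl(\cR(W_1),\cR(W_2)\bigr),
\]
and $\cI^{W_1}\cong\cI^{W_2}$ holds exactly when $W_1\cong W_2$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 4]{GY26}}]\label{thm:coend}
In the category of weak $V\otimes V$-modules, the largest locally restricted
submodule $\cR_{\lr}(V')$ of $\cR(V')$ is the coend
$\int^{M\in\mathfrak M^r_V}M\otimes M'$.
\end{mainthm}

For these applications we follow the strategy of \cite[Section 5]{GY26}. The
main saving is that one implication, \eqref{eq:relation} below, replaces the
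choice and comparison of presentations of a vector and the separate proof of
additivity. The results of \cite{GY26} on $C_2$-cofinite algebras and on Li's
regular representation are not revisited.

Section~\ref{sec:prelim} writes the axioms of an intertwining operator in
components. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Section~\ref{sec:applications}, which that proof does not use, contains the
proofs of Theorems~\ref{thm:yoneda}--\ref{thm:coend}.

\subsection*{Conventions and notation}

We work over $\CC$ and use the definitions of \cite{FHL93,LL04}. The symbols
$x,y,z,\log y$ are formal, and binomials are expanded in nonnegative powers
of their second summand. The vacuum and conformal vectors of $V$ are $\vac$
and $\omega$. On any module we write $Y(u,x)=\sum_{n\in\ZZ}u_nx^{-n-1}$ and
$L(n)=\omega_{n+1}$. As in \cite{GY26}, $\mathfrak M^w_V$ and
$\mathfrak M^r_V$ are the categories of weak and of restricted $V$-modules;
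the latter are defined in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules over the tensor square}

On a weak $V\otimes V$-module $X$ we have the \textbf{left} and
\textbf{right modes}
\[
u^L_n=(u\otimes\vac)_n,\qquad u^R_n=(\vac\otimes u)_n
\qquad(u\in V,\ n\in\ZZ).
\]
For fixed $u$ and $m\in X$, both $u^L_nm$ and $u^R_nm$ vanish when $n$ is
large. Left modes commute with right modes, and
\begin{equation}\label{eq:modes}
(u\otimes v)_nm=\sum_{j\in\ZZ}u^L_j\,v^R_{n-1-j}\,m
\qquad\text{(a finite sum)}.
\end{equation}
For $X=M\otimes N$, where $u^L_n=u_n\otimes1$ and $u^R_n=1\otimes u_n$, this
is the definition of the module structure. For general $X$ these are the
commutator and iterate formulas, since $(u\otimes\vac)_i(\vac\otimes v)$
equals $0$ for $i\ge0$ and $u\otimes v$ for $i=-1$. By \eqref{eq:modes},
submodules and homomorphisms can be tested on left and right modes alone.

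\subsection{Logarithmic intertwining operators}

Let $E\subset W[\log y]\{y\}$ be the space of lower truncated series. These
are the series $\sum_{\alpha\in\CC}w_\alpha y^\alpha$ with
$w_\alpha\in W[\log y]$ such that, for each $\alpha$, we have
$w_{\alpha-n}=0$ for all large integers $n$. Multiplication by $y$ is
invertible on $E$.

An \textbf{intertwining operator} of type $\binom{W}{M\;N}$, with logarithms
always allowed, is a linear map $\Phi\colon M\otimes N\to E$, written
$\Phi(a\otimes b)=\Y(a,y)b$, such that
$\Y(L(-1)a,y)=\frac{d}{dy}\Y(a,y)$ and
\begin{multline*}
z^{-1}\delta\Bigl(\frac{x-y}{z}\Bigr)Y_W(u,x)\Y(a,y)b
-z^{-1}\delta\Bigl(\frac{-y+x}{z}\Bigr)\Y(a,y)Y_N(u,x)b\\
=y^{-1}\delta\Bigl(\frac{x-z}{y}\Bigr)\Y\bigl(Y_M(u,z)a,y\bigr)b.
\end{multline*}
The coefficient of $x^{-r-1}z^{-s-1}$ in this Jacobi identity is its usual
component form. With $m=a\otimes b$, it reads
\begin{multline}\label{eq:J}
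\sum_{i\ge0}\binom ri y^{r-i}\,\Phi(u^L_{s+i}m)
+\sum_{i\ge0}\binom si(-y)^{s-i}\,\Phi(u^R_{r+i}m)\\
=\sum_{i\ge0}\binom si(-y)^i\,u_{r+s-i}\Phi(m).
\end{multline}
The sums on the left are finite. On the right the modes act on the
coefficients in $W$, and by lower truncation each power of $y$ receives
finitely many terms. The derivative property reads
\begin{equation}\label{eq:D}
\Phi(\omega^L_0m)=\frac{d}{dy}\Phi(m).
\end{equation}
Both equations make sense with $M\otimes N$ replaced by any weak
$V\otimes V$-module.

\begin{definition}
An \textbf{intertwiner} on a weak $V\otimes V$-module $X$ is a linear map
$\Phi\colon X\to E$ satisfying \eqref{eq:J} and \eqref{eq:D} for all
$m\in X$, $u\in V$ and $r,s\in\ZZ$.
\end{definition}

The equations are linear in $m$. Hence the intertwiners on $M\otimes N$ are
exactly the elements of $\cI^W(M,N)$, and a linear map on a direct sum of
modules is an intertwiner as soon as it is one on each summand.

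\section{Constructing \texorpdfstring{$\cR(W)$}{R(W)} as a Quotient}\label{sec:main}

\begin{lemma}\label{lem:kernel}
The kernel of an intertwiner $\Phi\colon X\to E$ is a submodule of $X$.
\end{lemma}

\begin{proof}
Let $\Phi(m)=0$ and $u\in V$, so that the right side of \eqref{eq:J} is zero.
We prove $\Phi(u^L_nm)=\Phi(u^R_nm)=0$ by descending induction on $n$. This
holds for all large $n$. If it holds for all indices greater than $n$, then
\eqref{eq:J} with $(r,s)=(n+1,n)$ and with $(r,s)=(n,n+1)$ becomes
\[
y^{n+1}\,\Phi(u^L_nm)=0\qquad\text{and}\qquad(-y)^{n+1}\,\Phi(u^R_nm)=0.
\]
Since $y$ is invertible on $E$, it holds for $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each series in the spanning set of $\cR(W)$, choose an intertwining
operator $\Phi_j\colon M_j\otimes N_j\to E$ taking that value. Their sum is
an intertwiner
\[
\Phi\colon P=\bigoplus_jM_j\otimes N_j\longrightarrow E
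\]
with image $\cR(W)$. By Lemma~\ref{lem:kernel}, $\cR(W)\cong P/\Ker\Phi$ is a
weak $V\otimes V$-module, and $\Phi\colon P\to\cR(W)$ is a homomorphism. We
claim that, for any weak $V\otimes V$-module $X$ and any linear map
$\Psi\colon X\to\cR(W)$,
\begin{equation}\label{eq:claim}
\Psi\text{ is an intertwiner}\iff\Psi\text{ is a homomorphism}.
\end{equation}
Given $m\in X$, choose $p\in P$ with $\Phi(p)=\Psi(m)$. Since
$c_n\Psi(m)=c_n\Phi(p)=\Phi(c_np)$ for $c\in V\otimes V$, the map $\Psi$ is a
homomorphism if and only if, for every such pair $(p,m)$,
\begin{equation}\label{eq:match}
\Phi(c_np)=\Psi(c_nm)\qquad(c\in V\otimes V,\ n\in\ZZ).
\end{equation}
If $\Psi$ is an intertwiner, then $(p,m)$ lies in the kernel of the
intertwiner $(\Phi,-\Psi)$ on $P\oplus X$, and Lemma~\ref{lem:kernel} gives
\eqref{eq:match}. Conversely, if \eqref{eq:match} holds, then \eqref{eq:J}
and \eqref{eq:D} for $\Psi$ at $m$ are, term by term, the same equations as
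for $\Phi$ at $p$. This proves \eqref{eq:claim}.

Now take $X=M\otimes N$. Every intertwining operator has its values in
$\cR(W)$ by definition, so \eqref{eq:claim} says that
\[
\cI^W(M,N)=\Hom_{V\otimes V}\bigl(M\otimes N,\cR(W)\bigr)
\]
as subspaces of $\Hom_\CC(M\otimes N,E)$. This equality is the map
$\psi^W_{M,N}$. It is natural because morphisms act on both sides by
precomposition. Finally, \eqref{eq:action} just states that
$a\otimes b\mapsto\Y(a,y)b$ is a homomorphism. So the quotient structure on
$\cR(W)$ is given by \eqref{eq:action}, and in particular it does not depend
on the choice of the $\Phi_j$.
\end{proof}

\section{The Yoneda-Type Lemmas and the Coend}\label{sec:applications}

A weak module $M$ is \textbf{restricted} if it is the direct sum of
finite-dimensional generalized eigenspaces $M_{(\lambda)}$ of $L(0)$ and, for
each $\lambda\in\CC$, we have $M_{(\lambda-n)}=0$ for all large integers $n$.
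This property passes to submodules, quotients and finite direct sums. Taking
contragredients $M'=\bigoplus_\lambda M_{(\lambda)}^*$ and transposes $g'$ of
homomorphisms is an anti-equivalence of $\mathfrak M^r_V$ with itself.

A module is \textbf{locally restricted} if all its finitely generated
submodules are restricted, or equivalently if it is a sum of restricted
submodules. Thus $\cR_{\lr}(V')$ is the sum of the restricted submodules of
$\cR(V')$.

\subsection{Natural transformations}

The first assertion below goes back to McRae \cite{McR23}. Both assertions
appear in \cite[Lemma 2.4 and Proposition 5.6]{GY26}.

\begin{lemma}\label{lem:generate}
Let $X$ be a weak $V\otimes V$-module. For $m\in X$, let $M_m$ and $N_m$ be
the weak $V$-modules that $m$ generates under the left and the right modes,
respectively.
\begin{enumerate}
\item[(1)] Some homomorphism $M_m\otimes N_m\to X$ sends $m\otimes m$ to $m$.
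\item[(2)] If $X$ is locally restricted, it is spanned by vectors $m$ for
which $M_m$ and $N_m$ are restricted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left and right modes generate commuting unital subalgebras $U^L$ and
$U^R$ of $\End X$, with $M_m=U^Lm$ and $N_m=U^Rm$. For $S\in U^L$ and
$T\in U^R$, the vector $STm=TSm$ vanishes whenever $Sm$ or $Tm$ does. So
$Sm\otimes Tm\mapsto STm$ is a well-defined linear map, and it commutes with
left and right modes.

(2) We may assume that $X$ is restricted. The commuting operators
$\omega^L_1$ and $\omega^R_1$ have sum $L(0)$, so they preserve each
finite-dimensional space $X_{(\lambda)}$. Hence $X$ is the direct sum of
their joint generalized eigenspaces
$X_{(\lambda,\mu)}\subset X_{(\lambda+\mu)}$. If $m\in X_{(\lambda,\mu)}$,
then $M_m$ lies in $\bigoplus_\nu X_{(\nu,\mu)}$, which is a restricted
$V$-module under the left modes. Likewise $N_m$ lies in the restricted module
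$\bigoplus_\nu X_{(\lambda,\nu)}$.
\end{proof}

\begin{remark}
Pulling back along the maps in (1) shows that every intertwiner $X\to E$ has
its values in $\cR(W)$. By \eqref{eq:claim}, the space of intertwiners on any
weak $V\otimes V$-module $X$ is therefore $\Hom_{V\otimes V}(X,\cR(W))$.
\end{remark}

\begin{lemma}[cf.\ {\cite[Lemma 5.10]{GY26}}]\label{lem:density}
Let $\cA$ and $\cB$ be full subcategories of $\mathfrak M^w_V$ closed under
finite direct sums and submodules. Let $X,Z$ be weak $V\otimes V$-modules,
where $X$ is spanned by the images of the homomorphisms
$f\colon M\otimes N\to X$ with $M\in\cA$ and $N\in\cB$. Then for each natural
transformation $\Gamma\colon\cH_X\Rightarrow\cH_Z$ on
$\cA^{\mathrm{op}}\times\cB^{\mathrm{op}}$ there is a unique homomorphism
$\beta\colon X\to Z$ with $\Gamma(f)=\beta\circ f$ for all such $f$.
\end{lemma}

\begin{proof}
We show that, for finitely many such maps $f_i\colon M_i\otimes N_i\to X$ and
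vectors $a_i\in M_i$, $b_i\in N_i$,
\begin{equation}\label{eq:relation}
\sum_if_i(a_i\otimes b_i)=0\quad\Longrightarrow\quad
\sum_i\Gamma(f_i)(a_i\otimes b_i)=0.
\end{equation}
Let $M\subset\bigoplus_iM_i$ and $N\subset\bigoplus_iN_i$ be the submodules
generated by $a=(a_i)$ and $b=(b_i)$, with projections $p_i\colon M\to M_i$
and $q_i\colon N\to N_i$. The homomorphism $\sum_if_i\circ(p_i\otimes q_i)$
kills the generator $a\otimes b$ of $M\otimes N$, so it is zero. As $\Gamma$
is linear and natural, $\sum_i\Gamma(f_i)\circ(p_i\otimes q_i)=0$.
Evaluation at $a\otimes b$ gives \eqref{eq:relation}.

By \eqref{eq:relation} and the spanning hypothesis, there is exactly one
linear map $\beta$ with $\beta\circ f=\Gamma(f)$ for all $f$. Since $f$ and
$\Gamma(f)$ are homomorphisms, $\beta$ commutes with all modes on the image
of each $f$, and hence on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yoneda}]
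Apply Lemma~\ref{lem:density} with $\cA=\cB=\mathfrak M^w_V$ for the first
assertion and with $\cA=\cB=\mathfrak M^r_V$ for the second.
Lemma~\ref{lem:generate} supplies the spanning hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intertwiner-yoneda}]
Theorems~\ref{thm:main} and~\ref{thm:yoneda} give the displayed isomorphism.
It respects composition, so $\cI^{W_1}\cong\cI^{W_2}$ implies
$\cR(W_1)\cong\cR(W_2)$. We show that $\cR(W)$ determines $W$.

For a polynomial $w$ with coefficients in $W$, the derivative of
$w(\log y)y^\alpha$ is $(\alpha w+w')(\log y)\,y^{\alpha-1}$. Hence the
kernel of $d/dy$ on $E$ is $W$. Every $b\in W$ equals
$Y_W(\vac,y)b\in\cR(W)$, and $u^R_nb=u_nb$ by \eqref{eq:action}. Since
$\omega^L_0$ acts on $\cR(W)$ as $d/dy$, its kernel, equipped with the right
modes, is the module $W$. Thus $\cR(W_1)\cong\cR(W_2)$ implies
$W_1\cong W_2$. That $W_1\cong W_2$ implies $\cI^{W_1}\cong\cI^{W_2}$ is
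clear.
\end{proof}

\subsection{The coend}

Here, as in \cite{GY26}, we use the two standard symmetries of intertwining
operators.

\begin{proposition}[{\cite[Propositions 3.44 and 3.46]{HLZ10}}]\label{prop:HLZ}
For restricted $V$-modules $M,N,W$, the formulas
\begin{align*}
(\Omega_0\Y)(b,y)a&=e^{yL(-1)}\,\Y(a,e^{\pi\mathrm i}y)b,\\
\bigl\langle(A_0\Y)(a,y)w',b\bigr\rangle
&=\bigl\langle w',\,\Y\bigl(e^{yL(1)}e^{\pi\mathrm iL(0)}y^{-2L(0)}a,
y^{-1}\bigr)b\bigr\rangle
\end{align*}
define linear isomorphisms
$\Omega_0\colon\cI\binom{W}{M\;N}\to\cI\binom{W}{N\;M}$ and
$A_0\colon\cI\binom{W}{M\;N}\to\cI\binom{N'}{M\;W'}$.
\end{proposition}

Homomorphisms commute with the operators $L(n)$, so the formulas show that
$\Omega_0$ and $A_0$ are natural in all three modules.

\begin{lemma}[cf.\ {\cite[Lemma 5.20]{GY26}}]\label{lem:phi}
For restricted $V$-modules $M,N$ there are linear isomorphisms
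\[
\varphi\colon\Hom_V(M,N)\longrightarrow
\Hom_{V\otimes V}\bigl(M\otimes N',\cR_{\lr}(V')\bigr)
\]
such that $\varphi(kgh)=\varphi(g)\circ(h\otimes k')$ for all composable
$h,g,k$ in $\mathfrak M^r_V$.
\end{lemma}

\begin{proof}
The natural map $\Hom_V(M,N)\to\cI\binom{N}{V\;M}$, $g\mapsto Y_N(-,y)g$, is
injective, as one sees by inserting $\vac$. To see that it is surjective, let
$\Y\in\cI\binom{N}{V\;M}$. Since $L(-1)\vac=0$, the map $g=\Y(\vac,y)$ has
derivative zero and so takes values in $N$. Equation \eqref{eq:J} with $s=0$
and $m=\vac\otimes b$ gives $gu_rb=u_rgb$, so $g\in\Hom_V(M,N)$. Now
$\Y-Y_N(-,y)g$ vanishes on $\vac\otimes M$, which generates $V\otimes M$. By
Lemma~\ref{lem:kernel} it is zero.

Proposition~\ref{prop:HLZ} and Theorem~\ref{thm:main} now give natural
isomorphisms
\[
\Hom_V(M,N)\cong\cI\tbinom{N}{V\;M}\cong\cI\tbinom{N}{M\;V}
\cong\cI\tbinom{V'}{M\;N'}\cong\Hom_{V\otimes V}\bigl(M\otimes N',\cR(V')\bigr).
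\]
The weights of a finitely generated restricted module lie in finitely many
sets $\lambda+\NN$, so the tensor product of two such modules is restricted.
Therefore $M\otimes N'$ is locally restricted, and every homomorphism from it
to $\cR(V')$ lands in $\cR_{\lr}(V')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coend}]
A family of homomorphisms $\eta_M\colon M\otimes M'\to Z$, indexed by
$M\in\mathfrak M^r_V$, is dinatural if
$\eta_N\circ(g\otimes1)=\eta_M\circ(1\otimes g')$ for all $g\colon M\to N$.
The coend is the target of the universal such family. Put $R=\cR_{\lr}(V')$
and $\pi_M=\varphi(\id_M)$. Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:pi}
\pi_N\circ(g\otimes1)=\varphi(g)=\pi_M\circ(1\otimes g'),
\end{equation}
so $\pi$ is dinatural. Given a dinatural family $\eta$ with values in a weak
$V\otimes V$-module $Z$, define $\Gamma\colon\cH_R(M,N')\to\cH_Z(M,N')$ by
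\[
\Gamma\bigl(\varphi(g)\bigr)=\eta_N\circ(g\otimes1)=\eta_M\circ(1\otimes g').
\]
The first expression shows that $\Gamma$ is natural in $M$, and the second
that it is natural in $N$. Since $N\mapsto N'$ is an anti-equivalence and $R$
is locally restricted, Theorem~\ref{thm:yoneda} gives a unique homomorphism
$\beta\colon R\to Z$ with $\beta\circ\varphi(g)=\eta_N\circ(g\otimes1)$ for
all $g$. By \eqref{eq:pi}, this condition is equivalent to
$\beta\circ\pi_N=\eta_N$ for all $N$. Hence $\pi$ is universal.
\end{proof}

\end{document}
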